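\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\DeclareMathOperator\SL{SL}
\DeclareMathOperator\PGL{PGL}
\DeclareMathOperator\id{id}
\DeclareMathOperator\ad{ad}
\DeclareMathOperator\pr{pr}
\newcommand\Z{\mathbb Z}
\newcommand{\ot}{\otimes}
\newcommand{\s}{\mathfrak s}
\renewcommand{\t}{\mathfrak t}
\newcommand{\dd}{\mathfrak d}
\newcommand{\gS}{\mathfrak S}
\newcommand{\T}{\mathfrak T}
\newcommand{\gB}{\mathfrak B}
\newcommand{\cO}{\mathcal O}
\newcommand{\ev}[1]{\langle #1\rangle}
\newcommand{\mat}[4]{\big(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\big)}

\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\bf\Large Hochschild Cohomology and the Modular Group\\[2mm] without Factorizability}
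\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent The Hochschild cochain complex of a factorizable ribbon Hopf algebra is known to carry, up to homotopy, a projective action of the modular group. We remove the assumption of factorizability. If the M\"uger center has exponent~$m$ and trivial twist, the congruence subgroup~$\Gamma_0(m^2)$ acts in the same way. The case $m=1$ is the known action, and the level~$m^2$ is optimal for every~$m$. If the twist on the M\"uger center is nontrivial, or if there is no ribbon element, a smaller congruence subgroup still acts.
\end{abstract}

\section*{Introduction}
By the work of Lyubashenko and Majid~\cite{LM}, the center of a factorizable ribbon Hopf algebra~$A$ is a projective representation of~$\SL(2,\Z)$. Lentner, Mierach, Schweigert and Sommerh\"auser extended this representation, up to homotopy, to the Hochschild cochain complex~$C(A,A)$ \cite[Thm.~5.5]{LMSS1}. Their theorem has since been generalized to modular categories~\cite{Sh2}, made homotopy coherent~\cite{SW}, and carried over to higher genus (see \cite{LMSS2}, \cite{LMSS3} and~\cite{N}). In all of these results the braiding is nondegenerate. For degenerate braidings, one can change the category by modularization (see \cite{Br} and~\cite{Mu}), and in the semisimple super-modular case there is an action of a subgroup of index three~\cite{BRWZ}. Here we keep the algebra fixed and ask how much of the modular group acts on~$C(A,A)$ for an arbitrary finite-dimensional ribbon Hopf algebra~$A$.

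The question needs a notion of what it means for a matrix to act. The cochain maps in~\cite{LMSS1} come from automorphisms of the adjoint module, and these are determined up to scalars by the way in which they permute the operators attached to curves on the torus. This property makes sense for every~$A$, and the matrices that admit such an automorphism form a subgroup~$\Gamma_A$ of~$\SL(2,\Z)$. We show that it is governed by the exponent~$m$ of the M\"uger center. This number is~$1$ exactly if~$A$ is factorizable. It is positive unless the characteristic is zero and the M\"uger center is not semisimple, and in that case~$\Gamma_A$ consists of the upper triangular matrices. In all other cases, $\Gamma_A$~is a congruence subgroup. If the twist is trivial on the M\"uger center, we prove that
\[\Gamma_A=\Gamma_0(\ell)\qquad\text{with}\qquad m\mid\ell\mid m^2,\]
that every such pair~$(m,\ell)$ occurs, and that~$\Gamma_0(m^2)$ acts canonically on~$C(A,A)$, projectively and up to homotopy. This action specializes to that of~\cite{LMSS1} for factorizable Hopf algebras, and to the Adams operations for group algebras. Over an algebraically closed field of characteristic different from~$2$ and~$3$, it can be made strict. If the twist is nontrivial on the M\"uger center, $\Gamma_A$~contains a subgroup of index two of~$\Gamma_0(4m^2)$, and from this we also get an action for quasitriangular Hopf algebras without a ribbon element. In these last two situations, the operators are canonical only up to invertible class functions of the M\"uger center, and we do not claim that the power of two in the level is optimal.

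Section~\ref{Sec:Tang} recalls how tangles in a solid torus act on the dual of~$A$. In Section~\ref{Sec:Quot}, we study the largest triangular quotient of~$A$, define~$m$, and introduce a relative integral. Section~\ref{Sec:Surg} shows that this integral can be used for surgery along knots whose winding number is divisible by~$m$. In Section~\ref{Sec:Pres}, we use bordism over a cyclic group to produce mapping classes by such surgeries; this is where the square of~$m$ comes from. The group~$\Gamma_A$ is treated in Section~\ref{Sec:Coend}, and the Hochschild cochain complex in Section~\ref{Sec:Hoch}.

The base field~$K$ is arbitrary. Hopf algebras and modules are finite-dimensional, and modules are left modules unless stated otherwise. The entries of a matrix in~$\SL(2,\Z)$ are called $\mat abcd$. The subgroup~$\Gamma_0(n)$ is defined by $n\mid c$, also for $n=0$, and $\Gamma_1(n)$ and~$\Gamma(n)$ have their usual meaning. We put $\s:=\mat0{-1}10$ and $\t:=\mat1101$.

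\section{Tangles in the Solid Torus}\label{Sec:Tang}
Let~$A$ be a ribbon Hopf algebra with R-matrix $R=R_1\ot R_2$, monodromy matrix $Q=R_{21}R=Q_1\ot Q_2$ and ribbon element~$v$. As in~\cite{LMSS1}, our convention is $\Delta(v)=Q(v\ot v)$, so that the twist is the action of~$v$. The braiding is denoted by~$\sigma$.

Let $L:=A^*$, with the action $(a.\varphi)(b)=\varphi(S(a_{(1)})ba_{(2)})$. Together with the matrix coefficient maps $i_X\colon X^*\ot X\to L$, this is the coend of the category of $A$-modules, and so it is a Hopf algebra in this category (see~\cite{Ly} and~\cite{V}). Its coproduct~$\Delta_L$, counit~$\varepsilon_L$ and unit~$1$ are those of~$A^*$. Its product~$\mu$, which we also write as juxtaposition, is
\begin{equation}\label{Prod}
(\varphi\psi)(a)=(R_1.\varphi)(a_{(1)})\,\psi(S(R_2)a_{(2)}),
\end{equation}
whereas the ordinary product of~$A^*$ is written $\varphi*\psi$. The antipode of~$L$ is denoted by~$S_L$. The formula $\omega(\varphi\ot\psi):=\varphi(Q_1)\psi(S(Q_2))$ defines a Hopf pairing; in particular,
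\begin{equation}\label{Pair}
\omega(\varphi\varphi'\ot\psi)=\omega(\varphi'\ot\psi_{(1)})\,\omega(\varphi\ot\psi_{(2)}).
\end{equation}

Let $V\subset S^3$ be the product of a planar annulus and an interval, and fix a disk~$D$ in its outer wall. A \emph{bottom tangle}~$x$ consists of~$r$ disjoint framed oriented arcs in~$V$. Their endpoints lie on a line in~$D$, and the two endpoints of each arc are adjacent. Color the arcs by modules $X_1,\dots,X_r$ and cut~$V$ along a meridian disk. The Reshetikhin--Turaev functor~\cite{RT} then gives a morphism $\bigotimes_jX_j^*\ot X_j\to Y^*\ot Y$, where~$Y$ is formed from the strands that meet this disk. By the universal property of~$L$, its composition with~$i_Y$ defines a morphism
\[\ev x\colon L^{\ot r}\to L,\]
which depends only on the isotopy class of~$x$ (see~\cite{H} and~\cite{V}). We call the $j$-th tensor factor the slot of the $j$-th arc. In proofs we also allow additional strands with fixed colors that end in~$D$; they contribute additional tensor factors to the domain.

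We close up an arc by the segment between its endpoints, and can then speak of its winding number~$w$ in~$V$ and its framing number~$e$ in~$S^3$. The following rules are immediate from the graphical definitions of the structure maps of~$L$.
\begin{enumerate}
\item The standard arc~$k_0$, whose closure is the $0$-framed core of~$V$, has the invariant~$\id_L$. Inserting~$1$ into a slot erases the corresponding arc.
\item A neighborhood of the closure of an arc~$k$ is a copy of~$V$. We write~$k(x)$ for the image of a tangle or link~$x$ in this copy. Replacing~$k$ by~$k(x)$ amounts to inserting~$\ev x$ into the slot of~$k$. The tangle~$k_0(x)$ is isotopic to~$x$.
\item The product~$\mu$ is the invariant of two parallel copies of~$k_0$. The map $(\omega\ot\id)\circ(\id\ot\Delta_L)$ is the invariant of a $0$-framed meridian arc together with~$k_0$. The antipode is the invariant of an arc whose closure is the reversed $0$-framed core. The convolution product of the invariants of two arcs is the invariant of a band sum.
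\end{enumerate}

\section{The Triangular Quotient}\label{Sec:Quot}
A module is \emph{transparent} if its double braiding with every module is the identity. The transparent modules form the M\"uger center. They are the modules on which
\[B:=\{Q_1\varphi(Q_2)\mid\varphi\in A^*\}\]
acts via the counit. An upper index~$+$ will denote the kernel of a counit.

\begin{Lemma}\label{Rad}
The space $B^+A$ is a Hopf ideal. Let $\pi\colon A\to\bar A:=A/B^+A$ be the quotient map, and put $F:=\bar A^*\subset L$. Then the left and the right radical of~$\omega$ are both equal to~$F^+L$.
\end{Lemma}
\begin{proof}
Since $(S\ot S)(Q)=Q_{21}$, the space~$B$ also consists of the elements $\varphi(Q_1)S(Q_2)$. So both radicals are equal to the annihilator~$B^\perp$. The radical of a Hopf pairing is a submodule and a coideal. Hence~$B$ is a subalgebra that is stable under the right adjoint action $b\triangleleft a:=S(a_{(1)})ba_{(2)}$. From $(\Delta\ot\id)(Q)=R_{32}Q_{13}R_{23}$ we get $\Delta(B)\subset B\ot A$, so that~$B^+A$ is a coideal. It is equal to~$AB^+$, because $ba=a_{(1)}(b\triangleleft a_{(2)})$ and $ab=(b\triangleleft S^{-1}(a_{(2)}))a_{(1)}$. As the dimension is finite, it is a Hopf ideal.

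By \cite[Thm.~6.1]{Sk}, $A$~is free over its right coideal subalgebra~$B$. By~\cite{Ta}, this implies $B=\{a\mid\pi(a_{(1)})\ot a_{(2)}=1\ot a\}$, or equivalently $B^\perp=F^+*A^*$. Finally, \eqref{Prod} and the invertibility of~$R$ show that $ML=M*A^*$ for every submodule $M\subset L$.
\end{proof}

The Hopf algebra~$\bar A$ is triangular, and its modules are the transparent $A$-modules. The space~$F$ of their matrix coefficients is a transparent Hopf subalgebra of~$L$. It is central in the braided sense, because a strand with a transparent color can be pulled through any other strand. We write~$\cO$ for the commutative algebra of $A$-invariants in~$F$, the class functions of the M\"uger center. By the lemma,
\[\bar L:=L/F^+L\]
is a braided Hopf algebra on which~$\omega$ is nondegenerate. Let $\pr\colon L\to\bar L$ be the projection.

\begin{Definition}
For $n\in\Z$, let $\Psi^n\colon F\to F$ be the $n$-th convolution power of the identity of the braided Hopf algebra~$F$. The \emph{exponent}~$m$ is the nonnegative generator of the group $\{n\in\Z\mid\Psi^n=\Psi^0\}$.
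\end{Definition}

If~$\bar A$ is a group algebra with trivial R-matrix, then~$m$ is the exponent of the group. Neither the definition nor the next result uses the ribbon element.

\begin{Proposition}\label{Exp}
We have $m=1$ if and only if~$A$ is factorizable. We have $m=0$ if and only if~$K$ has characteristic zero and~$\bar A$ is not semisimple.
\end{Proposition}
\begin{proof}
The condition $m=1$ means $F^+=0$, so the first claim follows from Lemma~\ref{Rad}. For the second, we may assume that~$K$ is algebraically closed. For a module~$X$, let $\delta_X\colon X\to X\ot L$ be the coaction dual to the action. If~$X$ is transparent, $G_X:=(\id\ot\mu)\circ(\delta_X\ot\id)$ is an automorphism of $X\ot F$. Since~$\delta_{X\ot Y}$ is the product of~$\delta_X$ and~$\delta_Y$, the maps $\sigma_{X,F}\circ G_X$ make~$F$ an object of the center of the category of $\bar A$-modules, and~$G_X$ is its double braiding with~$X$. The power~$G_X^n$ is obtained from~$G_X$ by inserting~$\Psi^n$ after~$\delta_X$. Taking $X=\bar A$, we see that $\Psi^n=\Psi^0$ whenever the monodromy matrix of the double of~$\bar A$ has order~$n$. By \cite[Thm.~2.5, Sec.~4]{EG}, this order is finite in positive characteristic, and also in characteristic zero if~$\bar A$ is semisimple.

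In the remaining case, Deligne's theorem~\cite{D} identifies~$F$ with the function algebra of a finite supergroup with nonzero odd part. Then $F^+/(F^+)^2\ne0$, and~$\Psi^n$ acts on this space as multiplication by~$n$. Hence $m=0$.
\end{proof}

The element~$\pi(v)$ is central and grouplike, and it is fixed by the antipode. So $\pi(v)^2=1$, and evaluation at~$v$ is multiplicative on~$F$. The latter gives $\Psi^m(f)(v)=f(v^m)$, and therefore $\pi(v)^m=1$. In particular, \emph{$m$~is even if $\pi(v)\ne1$.}

\begin{Lemma}\label{Hol}
Let $\ev x\colon M\ot L\ot N\to L$ be the invariant of a tangle, possibly with additional colored strands, where the displayed slot belongs to an arc with winding number~$w$ and framing~$e$. Define $h_{w,e}\colon F\to F$ by $h_{w,e}(f):=\Psi^w(f_{(1)})f_{(2)}(v^e)$. Then we have on $M\ot F\ot L\ot N$ that
\[\ev x\circ(\id_M\ot\mu\ot\id_N)=\mu\circ(h_{w,e}\ot\ev x)\circ(\sigma_{M,F}\ot\id_{L\ot N}).\]
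\end{Lemma}
\begin{proof}
On the left, the arc is doubled and the first copy has a transparent color. Crossing changes that involve this copy do not affect the invariant. They allow us to replace it by any arc with the same winding number and the same framing modulo~$2$, placed in a parallel solid torus disjoint from~$x$. By the rules in Section~\ref{Sec:Tang}, $\Psi^w$ comes from an arc with winding number~$w$ and even framing. Adding~$e$ twists to this arc gives~$h_{w,e}$.
\end{proof}

By \cite[Sec.~3]{BKLT}, the left integrals of a finite-dimensional braided Hopf algebra form an invertible object, and a nonzero left or right cointegral does not vanish on them. Let $I=K\Lambda\subset\bar L$ be the module of left integrals of~$\bar L$, and put $\lambda(\psi):=\omega(\Lambda\ot\psi)$.

\begin{Lemma}\label{Int}
We have $\lambda(\psi_{(1)})\psi_{(2)}=\lambda(\psi)1$ for all $\psi\in\bar L$, and $\lambda(\Lambda)\neq0$. The module~$I$ is transparent, and $I\ot I$ is trivial.
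\end{Lemma}
\begin{proof}
Since~$\omega$ is nondegenerate on~$\bar L$, we have $\lambda\ne0$, and the first equation follows from~\eqref{Pair} with $\varphi'=\Lambda$. So~$\lambda$ is a cointegral and $\lambda(\Lambda)\neq0$. Thus~$\omega$ restricts to an isomorphism $I\ot I\to K$.

Let~$I_F$ and~$I_L$ be the modules of left integrals of~$F$ and~$L$. Multiplication induces a left $L$-linear map $\bar L\ot I_F\to L$ with image $LI_F=I_FL=I_F*A^*$. By the Nichols--Zoeller theorem, $A^*$~is free over~$F$ for the product~$*$. As $I_F*F=I_FF=I_F$, both $I_F*A^*$ and $\bar L=A^*/(F^+*A^*)$ have dimension $\dim A/\dim F$. So our map is injective, and it identifies $I\ot I_F$ with~$I_L$. Now~$I_L$ is, up to duality, the distinguished invertible module of~$A$ \cite[Sec.~6]{Sh1}, and this module is transparent \cite[Sec.~8.10]{EGNO}. Since~$I_F$ is transparent, so is~$I$.
\end{proof}

The character~$\nu$ of~$I$ is therefore a unit of~$\cO$. For linear maps with values in~$L$, the symbol~$\doteq$ will mean equality up to multiplication by a nonzero scalar and a power of~$\nu$. We will see shortly that $\nu=1$ if $\pi(v)=1$.

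\section{Surgery along Admissible Links}\label{Sec:Surg}
The integral~$\Lambda$ lies in a quotient of~$L$, so it cannot be inserted into an arbitrary slot. Lemma~\ref{Hol} tells us which slots will accept it.

\begin{Definition}
A framed oriented link~$J$ in the interior of~$V$ is \emph{admissible} if the winding number of each component is divisible by~$m$ and, in case $\pi(v)\ne1$, the framing of each component is even.
\end{Definition}

Let~$x$ be a bottom tangle with~$r$ arcs, and let~$J$ be an admissible link in its complement with~$n$ components. We turn each component into an arc by pulling a finger from it to~$D$, to the right of~$x$. For these arcs we have $h_{w,e}=\Psi^0$, which vanishes on~$F^+$. By Lemma~\ref{Hol}, their slots factor through~$\bar L$. Inserting~$\Lambda$ into all of them, we get a linear map
\[\ev{x;J}\colon L^{\ot r}\to L.\]
It is $A$-linear if~$I^{\ot n}$ is trivial.

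\begin{Lemma}\label{Finger}
Up to~$\doteq$, the map $\ev{x;J}$ does not depend on the choice of the fingers.
\end{Lemma}
\begin{proof}
Braiding the feet of the fingers changes the result by a nonzero scalar. So it suffices to change a single finger, and we may assume that the old and the new finger reach the knot at the same place. Keep the old finger, and add a strand colored by a module~$Y$ that starts in~$D$, follows the new finger to the knot, and returns along the old one. Given a morphism $g\colon Y\to\bar L$, feed the end of this strand through~$g$ into the slot of the old finger. This is possible because Lemma~\ref{Hol} allows additional colored strands.

The resulting map~$E(g)$ is natural in~$Y$, so it arises by inserting~$g$ into~$E(\id_{\bar L})$. For $Y=X^*\ot X$ and $g=\pr\circ\,i_X$, we obtain a tangle that runs back and forth along the old finger, and this part can be retracted. Hence $E(\id_{\bar L})$ is the invariant that belongs to the new finger. Now let~$g$ be the inclusion of~$I$. Then the added strand can be pulled through all strands. As~$I$ is invertible, we can shorten it to a straight segment at the cost of a nonzero scalar and a closed $I$-colored loop, which contributes a power of~$\nu$. What remains is the invariant that belongs to the old finger.
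\end{proof}

If we compose all invariants with~$\pr$, the condition on the winding numbers is not needed for this argument, and~$\nu$ disappears. We apply this to the tangles for~$\mu$ and $\mu\circ\sigma_{L,L}$. When the second arc is closed up, both become~$k_0$ together with a parallel closed core. So the two maps are proportional on $\bar L\ot I$, and they agree on $1\ot\Lambda$. It follows that~$\Lambda$ is also a right integral, and therefore that $S_L(I)=I$.

\begin{Proposition}\label{Moves}
Up to~$\doteq$, the map $\ev{x;J}$ is not changed by the following moves, all of which preserve admissibility:
\begin{enumerate}
\item reversing a component of~$J$;
\item sliding an arc of~$x$, or a component of~$J$, over another component of~$J$;
\item deleting two components of~$J$, one of which is a small $0$-framed meridian of the other;
\item in case $\pi(v)=1$, adding an isolated unknot with framing~$\pm1$.
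\end{enumerate}
If $\pi(v)=1$, then~$I$ is trivial, so that~$\doteq$ means equality up to a nonzero scalar.
\end{Proposition}
\begin{proof}
Under a slide, winding numbers add up to sign and framings add modulo~$2$, so admissibility is preserved. By Lemma~\ref{Finger}, we can place the fingers as we like.

The first move replaces~$\Lambda$ by~$S_L(\Lambda)$, which is a nonzero multiple of it. For the second move, let~$X$ be the color of the sliding strand. By the first move we may assume that the orientations match. Attach the finger of the knot over which we slide at the place where the band of the slide arrives, and pull the strand along the band and the finger to the foot of the finger. There the slide consists of applying $\delta_X\colon X\to X\ot L$ and multiplying the second tensor factor into the slot from the left. This has no effect, because $\varphi\Lambda=\varepsilon_L(\varphi)\Lambda$ and $(\id\ot\varepsilon_L)\circ\delta_X=\id$.

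For the third move, bring the meridian to the foot of the finger of the other component. The slot of this component then receives $\lambda(\Lambda_{(1)})\Lambda_{(2)}=\lambda(\Lambda)1$. So both components are erased, and the factor~$\lambda(\Lambda)$ is nonzero by Lemma~\ref{Int}.

Finally, suppose that $\pi(v)=1$. The isolated unknots with framing~$\pm1$ are then admissible and contribute the scalars~$\Lambda(v^{\pm1})$. One slide turns their union into a Hopf link with framings~$1$ and~$0$, which can be deleted by the third move. So both scalars are nonzero. As evaluation at~$v$ is $A$-linear, $I$~is trivial.
\end{proof}

We note that the use of an integral to obtain invariance under slides goes back to Hennings~\cite{He} and Lyubashenko~\cite{Ly}; see also~\cite{V}. In these references, the integral lies in~$L$ and can be put on every knot. The point of passing to~$\bar L$ is that the third move becomes available without factorizability.

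\section{Presentations of Mapping Classes}\label{Sec:Pres}
Let~$\gB$ be the group of isotopy classes of diffeomorphisms of~$\partial V$ that fix~$D$ pointwise. We orient the meridian of~$V$ so that it has linking number~$-1$ with the core, and use the meridian and the longitude, in this order, as a basis of~$H_1(\partial V)$. The group~$\gB$ is the braid group on three strands. The action on homology maps it onto~$\SL(2,\Z)$, and the kernel is generated by the Dehn twist~$\dd$ around~$D$ (see~\cite{FM}). By the entries of $\gamma\in\gB$ we mean those of its matrix. So the image of the meridian has winding number~$c$, and the image of the longitude has winding number~$d$. We write~$V_J$ for the result of surgery along~$J$, and refer to~\cite{GS} for the calculus of handles.

\begin{Definition}
A \emph{presentation} of $\gamma\in\gB$ consists of an admissible link~$J$ and a diffeomorphism $f\colon V\to V_J$ that restricts to~$\gamma$ on the boundary.
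\end{Definition}

If $c=0$, then~$\gamma$ extends over~$V$ and has a presentation with $J=\emptyset$. For any presentation, the winding number modulo~$m$ extends to~$H_1(V_J)$, and therefore $m\mid c$. The converse holds at a higher level:

\begin{Proposition}\label{Bord}
Suppose that $m>0$. Then $\gamma\in\gB$ has a presentation in each of the following cases:
\begin{enumerate}
\item $\pi(v)=1$ and $m^2\mid c$;
\item $\pi(v)\ne1$, $4m^2\mid c$, and the matrix of~$\gamma$ is congruent modulo~$16$ to one of the scalar matrices $\pm1,\pm9$.
\end{enumerate}
\end{Proposition}
\begin{proof}
Glue a second copy~$V'$ of~$V$ to~$V$ by means of $\gamma\colon\partial V'\to\partial V$. For the resulting closed manifold~$Y$, the group $H_1(Y)=\Z/c$ is generated by the core of~$V$. So for each positive divisor~$n$ of~$c$, the winding number defines a map $Y\to B(\Z/n)$.

We first show that $Y\to B(\Z/m)$ bounds. We use that the projection $\Z/jn\to\Z/n$ induces the zero map on~$H_3(-;\Z)$ if $n\mid j$, and on $H_2(-;\Z/2)$ if~$j$ is even. Indeed, it pulls the standard generator~$\xi$ of~$H^2(-;\Z)$ back to~$j\xi$, while~$H^4(-;\Z)$ is generated by~$\xi^2$ and $H^2(-;\Z/2)$ by the reduction of~$\xi$. In the first case, our class in the oriented bordism group $\Omega_3(B(\Z/m))=H_3(\Z/m;\Z)$ comes from~$\Z/m^2$, and so it vanishes.

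In the second case, $m$~is even, and we need spin bordism. The spin structure that~$\partial V$ inherits from~$S^3$ has the quadratic form $(p,w)\mapsto pw\bmod2$, which is preserved by~$\Gamma(2)$. So the standard spin structures of~$V$ and~$V'$ combine to one on~$Y$. The Atiyah--Hirzebruch spectral sequence gives a natural filtration $0\subset E_1\subset E_2\subset E_3=\Omega_3^{\mathrm{Spin}}(B(\Z/n))$ whose layers are subquotients of $H_1(\Z/n;\Z/2)$, $H_2(\Z/n;\Z/2)$ and $H_3(\Z/n;\Z)$. Passing from~$\Z/4m^2$ to~$\Z/2m$ and then to~$\Z/m$, we see that our class lies in~$E_1$. By~\cite{ABP}, we have $\Omega_3^{\mathrm{Spin}}(B(\Z/2))\cong\Z/8$. Hence all three layers survive for $n=2$, and the projection $\Z/m\to\Z/2$ is injective on~$E_1$. It remains to show that the class $\beta(\gamma)\in\Z/8$ of $Y\to B(\Z/2)$ is zero.

This class is defined for all matrices in~$\Gamma(2)$. Since these preserve both the spin structure and the winding number modulo~$2$ on~$\partial V$, the usual cutting and pasting bordism shows that~$\beta$ is a homomorphism. It vanishes on~$-1$, which extends over~$V$. The group $\Gamma(2)/{\pm1}$ is generated by $\mat1201$ and~$\mat1021$. In the quotient $\Gamma(2)/{\pm\Gamma(16)}$, which has order~$256$, these generators have order~$8$. Their commutator $\mat588{13}$ is central there, has square~$9$, and has order~$4$. So the abelianization of this quotient is~$(\Z/8)^2$, and every homomorphism $\Gamma(2)/{\pm1}\to\Z/8$ factors through it. As~$9$ is a power of the commutator, we get $\beta(\gamma)=0$.

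In both cases, we now have a connected cobordism~$W$ from~$V$ to~$V'$ that is a product along the boundary, and over which the winding number extends as a class $\chi\in H^1(W;\Z/m)$. In the second case, the spin structure extends as well. Choose a handle decomposition without $0$-handles and $4$-handles. The $1$-handles add summands $S^1\times S^2$ to~$V$. Since~$\chi$ is surjective on~$H_1(V)$, we can slide their feet around~$V$ until~$\chi$ vanishes on these summands. We then replace the $1$-handles by $2$-handles along isolated $0$-framed unknots. These produce the same level, and~$\chi$ extends over them. So does the spin structure, after rotating a foot if necessary, because this rotation exchanges the two spin structures of $S^1\times S^2$. Since~$d$ is a unit modulo~$m$, the class~$\chi$ is also surjective on~$H_1(V')$, and we can treat the $3$-handles in the same way from the other side.

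The new cobordism consists of $2$-handles attached along a link $J\subset V$, and $V'\cong V_J$. The winding numbers are divisible by~$m$ because~$\chi$ extends. In the second case, the framings are even because the spin structure extends.
\end{proof}

\section{The Action on the Coend}\label{Sec:Coend}
Let~$\Sigma$ be the closure of $\partial V\setminus D$. The complement of a neighborhood of the closure of~$k_0$ in~$V$ is a collar $\Sigma\times[0,1]$. A \emph{collar arc} is a bottom tangle~$x$ with one arc that lies in this collar and ends to the left of~$k_0$. It defines a morphism
\[\alpha_x:=\ev{x\cup k_0}\colon L\ot L\to L\]
with $\alpha_x(1\ot\psi)=\psi$. The longitude arc gives $\alpha_x=\mu$, and the meridian arc gives
\begin{equation}\label{Mer}
\alpha_x(\varphi\ot\psi)(a)=\varphi(Q_1)\,\psi(S(Q_2)a).
\end{equation}
The group~$\gB$ permutes the collar arcs via $\gamma\times\id$. If the closure of~$x$ has the homology class~$(p,w)$, then its linking number with the core is~$-p$, and its framing is
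\begin{equation}\label{Fram}
e=(\text{writhe of a diagram of $x$ on }\Sigma)-pw.
\end{equation}
The writhe in this formula is invariant under~$\gB$.

\begin{Definition}
An $A$-linear automorphism~$U$ of~$L$ \emph{implements} $\gamma\in\gB$ if
\[U\circ\alpha_x=\alpha_{\gamma x}\circ(\id\ot U)\]
for all collar arcs~$x$. We denote by $\Gamma_A\subset\SL(2,\Z)$ the image of the subgroup of those~$\gamma$ that can be implemented.
\end{Definition}

This way of characterizing mapping class group operators is familiar from skein theory. For the torus and factorizable Hopf algebras, it is the description of the maps of Lyubashenko and Majid via the elliptic double given in~\cite{BJ}. A related condition, imposed on all mapping classes at once, underlies the classification of modular functors in~\cite{BW}.

\begin{Lemma}\label{Uniq}
The automorphisms that implement the identity are the multiplications by units of~$\cO$. If~$\gamma$ can be implemented, then $m\mid c$.
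\end{Lemma}
\begin{proof}
For $z\in\cO$, Lemma~\ref{Hol}, applied to~$k_0$, gives
\begin{equation}\label{Cent}
\alpha_x(\varphi\ot z\psi)=z\,\alpha_x(\varphi\ot\psi).
\end{equation}
So the units of~$\cO$ implement the identity. Conversely, let~$U$ implement the identity, and put $z:=U(1)$, which is invariant. The longitude arc gives $U(\varphi)=\varphi z$, so that~$z$ is a unit. For the meridian arc we have $\alpha_x(\varphi\ot1)=\varphi(1)1$, and hence $\alpha_x(\varphi\ot z)=\varphi(1)z$. By~\eqref{Mer}, this says that~$z$ vanishes on~$B^+A$, so $z\in\cO$.

Now let~$U$ implement~$\gamma$. For the meridian arc~$x$ and $f\in F$, we have $\alpha_x(f\ot\psi)=f(1)\psi$. The same then holds for~$\gamma x$, so that $h_{\pm c,e}=\Psi^0$ for some~$e$ by Lemma~\ref{Hol}. Applying the counit, we get $\pi(v)^e=1$, and then $\Psi^c=\Psi^0$.
\end{proof}

Given a presentation $(J,f)$, we isotope~$f$ so that $k:=f(k_0)$ avoids the surgery tori. Then~$k$ is an arc in $V\setminus J$, and we call $\ev{k;J}\colon L\to L$ the operator of the presentation.

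\begin{Proposition}\label{Impl}
The operator~$U$ of a presentation of~$\gamma$ implements~$\gamma$.
\end{Proposition}
\begin{proof}
If $\pi(v)=1$, then~$I$ is trivial, and~$U$ is $A$-linear. Otherwise~$m$ and~$c$ are even, so~$a$ is odd. Surgery along~$J$ in~$S^3$ gives a manifold with first homology group~$\Z/a$. The linking matrix of~$J$ is therefore invertible and alternating modulo~$2$, so that~$J$ has an even number of components. By Lemma~\ref{Int}, $U$~is again $A$-linear.

We may assume that~$J$ avoids the collar and that~$f$ is equal to $\gamma\times\id$ there. Then~$f$ maps $x\cup k_0$ to $\gamma x\cup k$, and it maps the isotopic tangle $k_0(x\cup k_0)$ to $k(x\cup k_0)$. An isotopy in~$V_J$ is a sequence of isotopies in $V\setminus J$ and slides over~$J$. So Proposition~\ref{Moves} gives
\[U\circ\alpha_x=\ev{k(x\cup k_0);J}\doteq\ev{\gamma x\cup k;J}=\alpha_{\gamma x}\circ(\id\ot U).\]
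Let $z\in\cO$ be the factor by which the two sides differ. Inserting~$1$ into the first slot, we find $zU=U$. In view of~\eqref{Cent}, the two sides are therefore equal.

It remains to show that~$U$ is bijective. Choosing~$x$ so that~$\gamma x$ is the longitude arc, we see that the image of~$U$ is a left ideal. Let~$J^*$ consist of small $0$-framed meridians of the components of~$J$, and put $J':=f^{-1}(J^*)$. Then~$k(J')$ is isotopic to~$J^*$ in~$V_J$. So it arises from~$J^*$ by slides over~$J$, and it is admissible. A component of~$J'$ with the numbers~$(w,e)$ gives a component of~$k(J')$ with the numbers
\begin{equation}\label{Cable}
(w_kw,\;e+e_kw^2),
\end{equation}
where $(w_k,e_k)$ are the numbers of~$k$. Since $w_k\equiv d$ is a unit modulo~$m$, and~$m$ is even if $\pi(v)\ne1$, the link~$J'$ is admissible. By Proposition~\ref{Moves},
\[U(\ev{\emptyset;J'})=\ev{\emptyset;k(J')\cup J}\doteq\ev{\emptyset;J^*\cup J}\doteq1.\]
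So the image of~$U$ contains a unit, and is all of~$L$.
\end{proof}

Two operators can be read off from presentations with $J=\emptyset$. The twist~$\dd$ gives both legs of~$k_0$ a common full twist, so it is implemented by the action of~$v^{\pm1}$ on the module~$L$. In particular, implementability depends only on the matrix. The Dehn twist along the meridian with matrix~$\t$ lowers the framing of~$k_0$ by one, so it is implemented by the transpose of the multiplication by~$v^{-1}$ on~$A$.

\begin{Theorem}\label{Group}
For every ribbon Hopf algebra~$A$, we have $\Gamma_A\subset\Gamma_0(m)$, with equality if $m=0$. Suppose that $m>0$.
\begin{enumerate}
\item If $\pi(v)=1$, then $\Gamma_A=\Gamma_0(\ell)$ for an integer~$\ell$ with $m\mid\ell\mid m^2$.
\item If $\pi(v)\neq1$, then~$\Gamma_A$ contains all matrices in~$\Gamma_0(4m^2)$ with $a\equiv\pm1\bmod8$.
\end{enumerate}
In particular, $\Gamma_A$ is a congruence subgroup if and only if $m>0$, and it is the whole modular group if and only if~$A$ is factorizable.
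\end{Theorem}
\begin{proof}
The inclusion is part of Lemma~\ref{Uniq}, and the matrices with $c=0$ lie in~$\Gamma_A$ by Proposition~\ref{Impl}. In the first case, Propositions~\ref{Bord} and~\ref{Impl} give $\Gamma_0(m^2)\subset\Gamma_A$. Let~$\ell$ be the least positive integer with $\mat10\ell1\in\Gamma_A$, so that $m\mid\ell\mid m^2$. For $\gamma\in\Gamma_0(m)$, the entry~$a$ is a unit modulo~$m^2$. If $aj\equiv c\bmod m^2$, then $\mat10{-j}1\gamma\in\Gamma_0(m^2)$. So $\gamma\in\Gamma_A$ if and only if $\ell\mid j$, which means $\ell\mid c$.

In the second case, $16\mid4m^2$. Multiplying the given matrix on the right by a power of~$\t$, we can achieve $16\mid b$. It is then congruent to~$\pm1$ or~$\pm9$ modulo~$16$, and the same two propositions apply. The last assertion follows with Proposition~\ref{Exp}.
\end{proof}

One might hope that the upper bound~$\Gamma_0(m)$ is always attained. This is false, and the first part of the theorem cannot be improved:

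\begin{Proposition}\label{Sharp}
Suppose that $m\mid\ell\mid m^2$ with $m>0$, and that~$K$ contains a primitive $m$-th root of unity~$\zeta$. Then there is a ribbon Hopf algebra with exponent~$m$, $\pi(v)=1$ and $\Gamma_A=\Gamma_0(\ell)$.
\end{Proposition}
\begin{proof}
Put $n:=m^2/\ell$. Take the abelian group with generators $g_1,r,s$ and relations $r^m=s^m=1$ and $g_1^m=r^n$. Let~$G$ be its semidirect product with a cyclic group of order~$m$ whose generator fixes~$r$ and~$s$ and maps~$g_1$ to~$g_1s$. The subgroup $N:=\langle r,s\rangle$ is central, both~$N$ and~$G/N$ are isomorphic to~$(\Z/m)^2$, and the commutator subgroup is~$\langle s\rangle$. Let $A:=K[G]$, with
\[R:=\frac1m\sum_{i,j\in\Z/m}\zeta^{-ij}\,r^i\ot s^j\]
and the inverse of the Drinfel'd element as ribbon element. For a character~$\chi$ of~$N$, write $\chi(r)=\zeta^{\chi_r}$ and $\chi(s)=\zeta^{\chi_s}$. Then $\chi(v)=\zeta^{\chi_r\chi_s}$, and $(\chi\ot\chi')(Q)=\chi'(\hat\chi)^{-1}$ with $\hat\chi:=r^{-\chi_s}s^{-\chi_r}$. Hence $B=K[N]$ and $\bar A=K[G/N]$. So the exponent is~$m$, and $\pi(v)=1$.

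Here~$L$ is the algebra of functions on~$G$ with the pointwise product. Suppose that $\varphi\in L$ transforms under translation by~$N$ according to~$\chi$, and that the collar arc~$x$ has class~$(p,w)$ and framing~$e$. On modules on which~$N$ acts by characters, a crossing is a scalar multiple of the flip. Collecting these scalars, we find
\[\alpha_x(\varphi\ot\psi)(g)=\chi(v)^e\,\varphi(g^w)\,\psi(g\hat\chi^p).\]
Let~$\gamma$ have the matrix $\mat10c1$ with $m\mid c$. Then $g^c\in N$ depends only on the coset~$gN$. By~\eqref{Fram}, $\gamma$~changes~$e$ by a multiple of~$c$, so that
\[\alpha_{\gamma x}(\varphi\ot\psi)(g)=\chi(g^c)^p\,\alpha_x(\varphi\ot\psi)(g).\]
The longitude arc shows that an implementing automorphism must be the multiplication by a nowhere vanishing class function~$z$. Such a function implements~$\gamma$ if and only if
\begin{equation}\label{Cond}
z(g\hat\chi)=\chi(g^c)^{-1}z(g)\qquad\text{for all $g$ and~$\chi$}.
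\end{equation}
Let~$\chi_0$ be the character with $\chi_0(r)=\zeta$ and $\chi_0(s)=1$, so that $\hat\chi_0=s^{-1}$. Since~$g_1$ is conjugate to~$g_1s^{-1}$, Equation~\eqref{Cond} forces $1=\chi_0(g_1^c)=\zeta^{nc/m}$, which means $\ell\mid c$. Conversely, if $\ell\mid c$, then $g^c\in\langle s\rangle$ for all~$g$. Define~$z$ on each coset of~$N$ by~\eqref{Cond}, starting from the value~$1$ at a representative. As $\chi_0(g^c)=1$, this function is invariant under translation by~$s$, and so it is a class function. The claim now follows from Theorem~\ref{Group}.
\end{proof}

We note that these Hopf algebras are modeled on Drinfel'd's example of a braided fusion category without a minimal modular extension, which is discussed in~\cite{GV}.

By Lemma~\ref{Uniq}, an implementing automorphism is unique up to a unit of~$\cO$. For $\pi(v)=1$, surgery singles out one of them up to a scalar. To see this, we need the theorem of Fenn and Rourke in the form given in \cite[Thm.~2.2]{HW}. For framed links $J,J'$ in~$V$ with surgery traces $W_J,W_{J'}$, it states the following. Suppose that there are a diffeomorphism $V_J\to V_{J'}$ relative to the boundary and an isomorphism $\pi_1(W_J)\to\pi_1(W_{J'})$ that is compatible with the maps from~$\pi_1(V)$ and from $\pi_1(V_J)\cong\pi_1(V_{J'})$. If $H_4(\pi_1(W_J);\Z)=0$, then~$J$ and~$J'$ are related by slides and by adding and removing isolated unknots with framing~$\pm1$.

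\begin{Proposition}\label{Proj}
Suppose that $m>0$ and $\pi(v)=1$. For $\gamma\in\gB$ with $m^2\mid c$, the operator~$U_\gamma$ of a presentation depends, up to a nonzero scalar, only on~$\gamma$. We have $U_\gamma\circ U_{\gamma'}\doteq U_{\gamma\gamma'}$.
\end{Proposition}
\begin{proof}
Take presentations $(J,f)$ of~$\gamma$ and $(J',f')$ of~$\gamma'$, with arcs~$k$ and~$k'$. The link $k(J')\cup J$ is admissible by~\eqref{Cable}, and~$f$ induces a diffeomorphism $V_{J'}\to V_{k(J')\cup J}$. Composing it with~$f'$, we get a presentation of~$\gamma\gamma'$ with the arc~$k(k')$, and its operator is $\ev{k;J}\circ\ev{k';J'}$. Since~$\gamma^{-1}$ also has a presentation, both claims follow once we know that the operator of any presentation $(J,f)$ of the identity is a scalar.

By Lemma~\ref{Uniq}, this operator is the multiplication by~$\ev{\emptyset;J}$. Let~$H$ consist of a knot of winding number~$m$ near the boundary and a small $0$-framed meridian of it. Both~$V_{J\cup H}$ and~$V_H$ are diffeomorphic to~$V$ relative to the boundary. The winding number identifies the fundamental groups of both traces with~$\Z/m$. This identification has the required compatibility, because the fundamental group of a solid torus is generated by loops in the boundary. Since $H_4(\Z/m;\Z)=0$, the theorem quoted above and Proposition~\ref{Moves} give
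\[\ev{\emptyset;J}\doteq\ev{\emptyset;J\cup H}\doteq\ev{\emptyset;H}\doteq1.\qedhere\]
\end{proof}

\section{The Action on the Hochschild Cochain Complex}\label{Sec:Hoch}
To pass from~$L$ to cochains, we use the method of~\cite{LMSS1}. Let ${}_\varepsilon A_{\ad}$ be the bimodule~$A$ with the trivial left action and the right adjoint action. By \cite[Prop.~2.1]{LMSS1}, the formula
\[\Omega(f)(a_1\ot\dots\ot a_n)=a_{1(1)}\cdots a_{n(1)}\,f(a_{1(2)}\ot\dots\ot a_{n(2)})\]
defines an isomorphism of complexes $\Omega\colon C(A,{}_\varepsilon A_{\ad})\to C(A,A)$. If~$U$ is an $A$-linear automorphism of~$L$, the transpose~$U^\vee$ of its inverse is an automorphism of~${}_\varepsilon A_{\ad}$.

\begin{Definition}
We denote by~$C(U)$ the cochain automorphism $f\mapsto\Omega(U^\vee\circ\Omega^{-1}(f))$ of~$C(A,A)$.
\end{Definition}

Clearly $C(U\circ U')=C(U)\circ C(U')$. By \cite[Prop.~1.3]{LMSS1}, the left and the right action of a central element on a bimodule induce homotopic cochain maps. For~${}_\varepsilon A_{\ad}$, this has the following consequence:
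\begin{itemize}
\item[$(\ast)$] If~$U$ is the action on~$L$ of a central unit of~$A$ with counit~$1$, then~$C(U)$ is homotopic to the identity.
\end{itemize}
This applies to the operator of~$\dd$. So every matrix in~$\Gamma_A$ determines a cochain automorphism up to homotopy and up to the action of the units of~$\cO$, and this assignment is multiplicative. Our main theorem removes the ambiguity caused by~$\cO$.

\begin{Theorem}\label{Main}
Let~$A$ be a ribbon Hopf algebra with exponent $m>0$.
\begin{enumerate}
\item If $\pi(v)=1$, the maps~$C(U_\gamma)$ define a projective action of~$\Gamma_0(m^2)$ on~$C(A,A)$ up to homotopy, in which~$\t$ acts as multiplication by~$v$. If~$A$ is factorizable, this is the action of~$\SL(2,\Z)$ from \cite[Thm.~5.5]{LMSS1}.
\item If moreover~$K$ is algebraically closed and its characteristic is not~$2$ or~$3$, these maps are homotopic to cochain maps that form a strict projective action of~$\Gamma_0(m^2)$.
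\item For any value of~$\pi(v)$, the group $\Gamma_0(4m^2)\cap\Gamma_1(8)$ has a strict linear action on~$C(A,A)$ in which each matrix acts by~$C(U)$ for an automorphism~$U$ that implements a lift of this matrix.
\end{enumerate}
\end{Theorem}
\begin{proof}
By Proposition~\ref{Proj}, the maps~$C(U_\gamma)$ form a projective action of the preimage of~$\Gamma_0(m^2)$ in~$\gB$. By~$(\ast)$, the generator~$\dd$ of the kernel acts trivially up to homotopy. As we saw after Proposition~\ref{Impl}, the Dehn twist with matrix~$\t$ has $U^\vee=\T$, the multiplication by~$v$.

Now let~$A$ be factorizable. In~\cite{LMSS1}, the matrix~$\s$ acts, via~$\Omega$, through the map $\gS(a)=\rho(aQ_1)S(Q_2)$, where~$\rho$ is a right integral. The Dehn twists along the meridian and the longitude with the matrices~$\t$ and $\t':=\s\t\s^{-1}$ have the same handedness. So they are presented by a meridian and a longitude with the same framing $\epsilon=\pm1$, and in both cases $k=k_0$. Put $\varphi(a):=\Lambda(v^\epsilon a)$. This is an invariant element of~$L$, and so $\varphi\circ S^2=\varphi$. By~\eqref{Mer}, the first operator is the transpose of the multiplication by
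\[z:=\varphi(Q_1)S(Q_2)=Q_1\varphi(S(Q_2)).\]
By Proposition~\ref{Proj}, $z$~is a nonzero multiple of~$v^{-1}$. The second operator is the transpose of $P(a):=\varphi(a_{(1)})a_{(2)}$. From $(\id\ot\Delta)(Q)=R_{21}Q_{13}R_{12}$ we get
\[P(\gS(a))=\rho(aQ_1)\,\varphi(S(Q_{2(2)}))\,S(Q_{2(1)})=\gS(za).\]
So~$\t'$ acts through $\gS\T\gS^{-1}$, up to a scalar. By \cite[Prop.~3.2]{LMSS1}, $\T\gS\T\gS\T$ is a multiple of~$\gS$, and~$\gS^{-2}$ is a multiple of the antipode of the transmutation, which commutes with~$\T$. Therefore $\s^{-1}=\t\t'\t$ acts through a multiple of~$\gS^{-1}$. This completes the proof of the first assertion.

Under the assumptions of the second assertion, $K[v]$ is a product of local algebras in which every unit has a twelfth root. So there is a central element~$y$ with $y^{12}=v$, and we can normalize it so that $\varepsilon(y)=1$. The exponent sum of~$\dd$ in the braid group is~$\pm12$. Hence there is a homomorphism $\deg\colon\gB\to\Z$ such that~$U_\dd$ is the action of~$y^{\deg\dd}$. Let~$U'_\gamma$ be the composition of~$U_\gamma$ with the action of~$y^{-\deg\gamma}$. Since~$U_\gamma$ is $A$-linear, these maps again form a projective representation, and now~$\dd$ acts trivially. By~$(\ast)$, $C(U'_\gamma)$ is homotopic to~$C(U_\gamma)$.

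The group in the third assertion is contained in~$\Gamma_A$ by Theorem~\ref{Group}. It is a torsion-free subgroup of~$\SL(2,\Z)$, and so it is free. It suffices to choose lifts and implementing automorphisms for a set of free generators.
\end{proof}

\begin{Cor}
If $m>0$ and $\pi(v)=1$, then for every~$n$ the maps~$C(U_\gamma)$ induce a homomorphism from~$\Gamma_0(m^2)$ to $\PGL(HH^n(A,A))$.
\end{Cor}

The case opposite to the factorizable one is that of a triangular Hopf algebra with $v=1$. There $F=L$ and $\bar L=K$, so that surgery links are simply erased and $U_\gamma\doteq\Psi^d$. For a group algebra~$K[G]$ with trivial R-matrix, the matrix $\mat abcd$ therefore acts on Hochschild cohomology by the Adams operation that comes from the map $g\mapsto g^a$ of the adjoint module.

Finally, let~$A$ be only quasitriangular, with Drinfel'd element~$u$. As in~\cite{RT}, we adjoin a central square root~$v$ of $(uS(u))^{-1}$ and obtain a ribbon Hopf algebra $\hat A=A\oplus Av$ with the same R-matrix.

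\begin{Cor}
Let~$A$ be a quasitriangular Hopf algebra with exponent $m>0$. Then $\Gamma(16m^2)\subset\Gamma_{\hat A}$. If~$U$ implements a lift of a matrix in~$\Gamma(16m^2)$, then~$U^\vee$ restricts to an automorphism of~${}_\varepsilon A_{\ad}$. These restrictions give rise to a strict linear action of~$\Gamma(16m^2)$ on~$C(A,A)$.
\end{Cor}
\begin{proof}
In~$\bar A$, the Drinfel'd element is grouplike, so $\pi(uS(u))=1$. The triangular quotient of~$\hat A$ is therefore $\bar A\ot K[\Z/2]$, and the exponent of~$\hat A$ is the least common multiple of~$m$ and~$2$. So the inclusion follows from Theorem~\ref{Group}.

Let $\kappa\in\hat A^*$ be equal to~$\varepsilon$ on~$A$ and to zero on~$Av$. This is a class function of the M\"uger center of~$\hat A$, and multiplication by~$\kappa$ is the transpose of the projection of~$\hat A$ onto~$A$. Suppose that~$U$ implements~$\gamma$. By~\eqref{Fram}, $\gamma$~maps the longitude arc to an arc with the odd winding number~$d$ and the even framing~$-bd$. Lemma~\ref{Hol} gives
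\[U(\kappa\psi)=h_{d,-bd}(\kappa)\,U(\psi)=\kappa\,U(\psi).\]
So~$U^\vee$ preserves~$A$. As~$\Gamma(16m^2)$ is free, we can conclude as in the third part of Theorem~\ref{Main}.
\end{proof}

By Proposition~\ref{Exp}, the hypothesis $m>0$ in this section is automatic in positive characteristic. In characteristic zero it says that the M\"uger center is semisimple, and Theorem~\ref{Group} shows that it cannot be omitted.

\end{document}
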